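\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[alphabetic]{amsrefs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\Lambda}
\newcommand{\OL}{\mathcal O_{\Lambda}^{+}}

\begin{document}

\title{Apollonian packings in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baragar defined a generalization of the Apollonian circle packing in each dimension $N$. For $N\leq 8$, he proved that it is a packing in which every hypersphere belongs to a cluster of $N+2$ mutually tangent hyperspheres. We give a short, elementary proof that uses no fundamental domain and is valid for every $N\geq 2$. The hyperspheres cannot cross because of a congruence modulo $2$. They are all equivalent because a certain product of two rational reflections is integral. A separate short argument recovers Baragar's explicit groups for $N\leq 8$.
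\end{abstract}

\maketitle

\section{Introduction}

In \cite{Bar18}, Baragar used a Lorentzian lattice of rank $\rho=N+2$ to define a configuration $\A_\rho$ of hyperspheres in $\R^N$ (see Section \ref{ssDef}). For $N=2$ and $3$ it is the Apollonian circle packing and the Soddy sphere packing. The features of those two packings that one would like to keep are these:
\begin{enumerate}[\indent (a)]
\item Any two of the hyperspheres are disjoint or tangent.
\item They leave no room in $\R^N$ for another hypersphere.
\item Some $N+2$ of them are mutually tangent.
\item Each of them belongs to such a cluster of $N+2$.
\item If the members of one such cluster have integer curvatures, then so do all the hyperspheres.
\end{enumerate}
Each hypersphere comes with a chosen side, its \emph{ball}, and (a) and (b) refer to the balls. Baragar established (c) and (e) for all $N$, and the other three properties for $N\leq 6$, in \cite{Bar18}. The main result of \cite{Bar22} is that (a), (b) and (d) also hold for $N=7$ and $8$. Its proof builds, one dimension at a time, a fundamental domain of finite volume for a group of symmetries of the lattice. For $N=8$ this involves checking that three balls cover the vertices, edges and two-dimensional faces of a prism with $28$ vertices.

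We prove all five properties for every $N\geq 2$ by one argument (Theorems \ref{tPacking} and \ref{tCluster}). Property (a) comes from parity, and Property (b) from the density of rational points on a sphere. Property (d) is reduced to the statement that all lattice vectors of norm one are equivalent. We prove that statement by moving any such vector to a basis vector with a unimodular substitution and two reflections. Nothing is assumed beyond basic hyperbolic geometry and the Smith normal form of a $2\times 2$ matrix.

The formal statement in \cite{Bar22} (Theorem 5.4 of the arXiv version) also says that, for $N\leq 8$, the packing is a single orbit of a group $\Gamma_\rho$ with specified generators. We prove this as well, by hand, in Section \ref{sGroups}. That section is not needed for Properties (a) through (e).

There is a good deal of related work. Boyd \cite{Boy74} and Maxwell \cite{Max82} constructed packings from reflection groups. In \cite{Bar23}, Baragar found other packings with Property (d), in dimensions $8$ and $9$, among Maxwell's examples. Kapovich and Kontorovich \cite{KK23} showed that integral packings with geometrically finite symmetry groups exist in all dimensions, with no tangencies required. We have not found Properties (a), (b) and (d) for $\A_\rho$ with $N\geq 9$ in the literature.

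Several of our ingredients have known sources. The use of congruences to keep hyperplanes apart goes back to Millson \cite{Mil76}, and the congruence we need appears in \cite{Bar22}, where it is applied after a descent. The vectors used for Property (b) come from Eichler's transvections \cite{Eic52}. Lemma \ref{lTwo} is in the spirit of Kneser's neighboring lattices \cite{Kne57}. It takes the place of the theorems on indefinite genera \cites{Eic52,Nik79} that one would ordinarily use for a transitivity statement. Section \ref{sGroups} imitates Noether's reduction by Cremona transformations and uses weights as in \cite{Max82}.

\section{Background}

\subsection{Lorentz space}
Fix $N\geq 2$ and let $\rho=N+2$. Let $\LL=\Z^\rho$, with basis $\vc e_1,\dots,\vc e_\rho$. Write $\vc x\cdot\vc y$ for the dot product and $s(\vc x)$ for the sum of the coordinates of $\vc x$. The product
\begin{equation}\label{eProd}
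\vc x\circ\vc y=2\,\vc x\cdot\vc y-s(\vc x)s(\vc y)
\end{equation}
has signature $(\rho-1,1)$, and $\vc e_i\circ\vc e_i=1$, while $\vc e_i\circ\vc e_j=-1$ for $i\neq j$. We call $\vc x\circ\vc x$ the \emph{norm} of $\vc x$. The vector $D=\vc e_1+\dots+\vc e_\rho$ satisfies $D\circ\vc x=-Ns(\vc x)$.

The sheet $\HH=\{\vc x\in\R^\rho:\vc x\circ\vc x=-1,\ s(\vc x)>0\}$ is a model of $\mathbb H^{N+1}$. A vector with $s>0$ represents, after scaling, a point of $\HH$ if its norm is negative, and a point of the boundary sphere $\partial\HH$ if its norm is zero. Let $\OL$ be the group of automorphisms of $\LL$ that preserve the product and $\HH$. For $\vc a$ of nonzero norm, the reflection
\[
R_{\vc a}(\vc x)=\vc x-2\frac{\vc a\circ\vc x}{\vc a\circ\vc a}\,\vc a
\]
preserves $\HH$ if the norm is positive, and exchanges $\HH$ with $-\HH$ if it is negative.

A vector $\vc n$ of norm one defines a hyperplane $H_{\vc n}$ and two closed half spaces $H_{\vc n}^+$ and $H_{\vc n}^-$ in $\HH$, on which $\vc n\circ\vc x$ is $=0$, $\geq0$ and $\leq 0$ respectively. At infinity, $H_{\vc n}$ is a hypersphere and $H_{\vc n}^+$ is its ball. We use the following standard facts (see \cite{Rat06}*{Chapter 3} and \cite{Boy74}).
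\begin{itemize}
\item Distinct hyperplanes $H_{\vc m}$ and $H_{\vc n}$ meet in $\HH$ exactly when $|\vc m\circ\vc n|<1$.
\item If $H_{\vc m}^+\cap H_{\vc n}^+=\emptyset$, then $\vc m\circ\vc n\leq-1$. The two balls are then tangent if $\vc m\circ\vc n=-1$, and disjoint otherwise.
\item Two orthogonal vectors of norm zero are proportional.
\item Projection from a point $E\in\partial\HH$ identifies the rest of $\partial\HH$ with $\R^N$. In this \emph{perspective}, suitably scaled, the hypersphere $\vc n$ has signed curvature $-\vc n\circ E$.
\end{itemize}

\subsection{The formal definition}\label{ssDef}
If $\vc n\in\LL$ has norm one, then
\begin{equation}\label{eNorm}
2\,\vc n\cdot\vc n=s(\vc n)^2+1,
\end{equation}
so $s(\vc n)$ is odd. In particular $D\notin H_{\vc n}$. We call these hyperplanes \emph{walls}. Following \cite{Bar18}, let
\[
\E_1=\{\vc n\in\LL:\vc n\circ\vc n=1,\ s(\vc n)>0\},\qquad
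\K=\K_\rho=\bigcap_{\vc n\in\E_1}H_{\vc n}^-,
\]
and let $\E_1^*$ be the set of $\vc n\in\E_1$ for which $H_{\vc n}$ is a face of $\K$. The \emph{Apollonian configuration} $\A_\rho$ consists of the hyperspheres given by $\E_1^*$, viewed in any perspective.

\subsection{The even sublattice}
Let $\LL_0=\{\vc v\in\LL:s(\vc v)\text{ is even}\}$. Since $\vc v\cdot\vc v\equiv s(\vc v)\pmod 2$, Equation (\ref{eProd}) gives
\begin{equation}\label{eEven}
\vc v\circ\vc x\in2\Z\quad\text{and}\quad\vc v\circ\vc v\in4\Z\qquad\text{for }\vc v\in\LL_0,\ \vc x\in\LL.
\end{equation}

\section{The configurations are packings}\label{sPacking}

\begin{lemma}\label{lWalls}
Distinct walls are disjoint, and each compact subset of $\HH$ meets only finitely many walls.
\end{lemma}

\begin{proof}
For $\vc m,\vc n\in\E_1$, the integer $\vc m\circ\vc n\equiv s(\vc m)s(\vc n)\pmod 2$ is odd, so it is not in $(-1,1)$. A bound on the distance from $D$ to $H_{\vc n}$ is a bound on $|D\circ\vc n|=Ns(\vc n)$. By (\ref{eNorm}), only finitely many $\vc n\in\E_1$ satisfy such a bound.
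\end{proof}

Thus the walls cut $\HH$ into chambers, and $\K$ is the closed chamber containing $D$.

\begin{lemma}\label{lFaces}
Let $\vc m,\vc n\in\E_1$.
\begin{enumerate}
\item If $H_{\vc n}$ meets $\K$, then $\vc n\in\E_1^*$, and $\K$ coincides with $H_{\vc n}^-$ near each point of $H_{\vc n}$.
\item Every wall lies in $H_{\vc f}^+$ for some $\vc f\in\E_1^*$, and $\K=\bigcap_{\vc f\in\E_1^*}H_{\vc f}^-$.
\item If $\vc m,\vc n\in\E_1^*$ are distinct, then $H_{\vc m}^+\cap H_{\vc n}^+=\emptyset$.
\item If $g\in\OL$ sends one element of $\E_1^*$ into $\E_1^*$, then $g\K=\K$ and $g$ permutes $\E_1^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
A wall is connected, so it lies strictly on one side of every other wall. Hence if $H_{\vc n}$ meets $\K$, it lies in the interior of $H_{\vc m}^-$ for every other $\vc m\in\E_1$. Local finiteness now gives (1).

Suppose $\vc x\in\HH$ is on a wall or is outside $\K$. The first wall $H_{\vc f}$ met by the segment from $D$ to $\vc x$ is a face by (1), and $\vc x\in H_{\vc f}^+$. In the first case the whole wall through $\vc x$ lies in $H_{\vc f}^+$. In the second, $\vc x\notin H_{\vc f}$, so $\vc x\notin H_{\vc f}^-$. This proves (2).

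In (3), the connected set $H_{\vc n}^+$ misses $H_{\vc m}$, and it contains $H_{\vc n}$, which is interior to $H_{\vc m}^-$. So all of $H_{\vc n}^+$ is interior to $H_{\vc m}^-$.

In (4), let $\vc m$ and $g\vc m$ be in $\E_1^*$. By (1), both $\K$ and $g\K$ coincide with $H_{g\vc m}^-$ near a point of $H_{g\vc m}$. Since $g$ permutes the chambers, $g\K=\K$.
\end{proof}

\begin{theorem}\label{tPacking}
For every $N\geq2$, the vectors $\vc e_1,\dots,\vc e_\rho$ are in $\E_1^*$, and $\A_\rho$ has Properties (a), (b), (c) and (e).
\end{theorem}

\begin{proof}
Property (a) is Lemma \ref{lFaces}(3).

The vector $\vc p=D+N\vc e_i$ satisfies $\vc p\circ\vc e_i=0$ and $\vc p\circ\vc p=\vc p\circ D<0$, so it is a point of $H_{\vc e_i}$. For $\vc m\in\E_1$, Equation (\ref{eNorm}) gives $m_i^2\leq\vc m\cdot\vc m\leq s(\vc m)^2$, and so
\[
\vc p\circ\vc m=2N(m_i-s(\vc m))\leq0.
\]
Thus $\vc p\in\K$ and $\vc e_i\in\E_1^*$. The $\vc e_i$ are mutually tangent, which is Property (c).

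Any cluster of $\rho$ mutually tangent members of $\A_\rho$ has the same Gram matrix as the $\vc e_i$. Comparing determinants, it is a basis of $\LL$. Curvature is linear in $\vc n$, so Property (e) follows.

For Property (b), we must show that the balls are dense in $\partial\HH$. By Lemma \ref{lFaces}(2), it is enough to show that the hyperspheres of all the walls have dense union. The quadric $\partial\HH$ has the rational point $\vc e_1+\vc e_2$, and projection from that point shows that its rational points are dense. Let $P\in\LL$ represent one of them. Choose $i$ with $c=\vc e_i\circ P\neq0$, and a nonzero $\vc w\in\LL$ orthogonal to $\vc e_i$ and $P$. Then $\vc w$ is not a multiple of $P$, so $\vc w\circ\vc w\neq0$. For $t\in\Z$, the lattice vector
\[
\vc n_t=\vc e_i+2ct\,\vc w-2ct^2(\vc w\circ\vc w)P
\]
has norm one, and $\vc n_t/t^2$ tends to a nonzero multiple of $P$ as $t\to\infty$. Pick a point $X_t$ on the hypersphere $\vc n_t$. Every limit point of the $X_t$ in the compact set $\partial\HH$ is orthogonal to $P$, and so is $P$. Hence $X_t\to P$.
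\end{proof}

\section{Every hypersphere is in a cluster}\label{sCluster}

If $\vc n\in\LL$ has norm one, then the reflection in $\vc n-\vc e_1$, when it is defined, sends $\vc n$ to $\vc e_1$. It usually has denominators. We cancel them with a second reflection that fixes $\vc e_1$.

\begin{lemma}\label{lTwo}
Let $\vc a,\vc v\in\LL_0$, let $t$ and $k\neq0$ be integers, and let $\vc z=t\vc a+k\vc v$. If $\vc a\circ\vc a=\vc z\circ\vc z=4k$, then $R_{\vc z}R_{\vc a}\in\OL$.
\end{lemma}

\begin{proof}
Let $\vc x\in\LL$. By (\ref{eEven}), the numbers
\[
\alpha=\tfrac12\vc a\circ\vc x,\qquad\beta=\tfrac12\vc v\circ\vc x,\qquad\gamma=\tfrac12\vc a\circ\vc v,\qquad q=\tfrac14\vc v\circ\vc v
\]
are integers. The condition $\vc z\circ\vc z=4k$ says that $t^2+t\gamma-1=-kq$. We have $R_{\vc a}\vc x=\vc x-\frac\alpha k\vc a$ and $\frac12\vc z\circ R_{\vc a}\vc x=k\beta-(t+\gamma)\alpha$. Therefore
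\begin{align*}
R_{\vc z}R_{\vc a}\vc x&=\vc x-\frac\alpha k\vc a-\frac{k\beta-(t+\gamma)\alpha}{k}(t\vc a+k\vc v)\\
&=\vc x-(q\alpha+t\beta)\vc a+\bigl((t+\gamma)\alpha-k\beta\bigr)\vc v\in\LL.
\end{align*}
The map has determinant one, so it is an automorphism of $\LL$. It preserves $\HH$ because the norms of $\vc a$ and $\vc z$ have the same sign.
\end{proof}

\begin{lemma}\label{lTrans}
Every $\vc n\in\LL$ of norm one is in the $\OL$-orbit of $\vc e_1$.
\end{lemma}

\begin{proof}
Let $E=\vc e_1+\vc e_2$ and $F=\vc e_1+\vc e_3$. Let $W\subset\LL_0$ be the lattice spanned by the vectors $\vc e_i-\vc e_1-\vc e_2-\vc e_3$ for $i\geq4$. It is orthogonal to $\vc e_1$, $E$ and $F$. Each $\vc x\in\LL$ is uniquely of the form
\[
\vc x=h\vc e_1+bE+cF+\vc w\qquad(h,b,c\in\Z,\ \vc w\in W),
\]
and then
\[
\vc x\circ\vc x=h^2-4bc+\vc w\circ\vc w.
\]
Let $\mathrm{SL}_2(\Z)$ act by substitution on the binary form $bX^2+hXY+cY^2$, and trivially on $\vc w$. This action preserves the discriminant $h^2-4bc$. It preserves $\HH$ because $\mathrm{SL}_2(\R)$ is connected. So it is an action by elements of $\OL$.

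Now take $\vc x=\vc n$. Then $h$ is odd, say $h=1-2k$. We first arrange that
\begin{equation}\label{eCoprime}
\gcd(b,k)=1\qquad\text{and}\qquad k\neq0.
\end{equation}
The binary form is represented by
\[
A=\begin{pmatrix}b&-k\\1-k&c\end{pmatrix},
\]
and this is its only matrix with $A_{21}-A_{12}=1$. That condition is preserved by $A\mapsto g^{T}Ag$ for $g\in\mathrm{SL}_2(\Z)$, so this is how the substitution $g$ acts on $A$. The entries of $A$ have no common factor. By the Smith normal form, there is a primitive row vector $p$ with $pA$ primitive. If $g$ has first column $p^T$, then the first row of $g^TAg$ is $pAg$, which is primitive. So we may assume $\gcd(b,k)=1$. If $k=0$, we substitute $X+Y$ for $X$, which fixes $b=\pm1$ and replaces $k$ by $k-b$. This gives (\ref{eCoprime}).

Let
\[
\vc a=\vc n-\vc e_1=-2k\vc e_1+bE+cF+\vc w\in\LL_0.
\]
Then $\vc a\circ\vc a=2-2h=4k$ and $R_{\vc a}\vc n=\vc e_1$. By (\ref{eEven}) we can write $\vc w\circ\vc w=4m$ with $m\in\Z$. Then $k^2-bc+m=k$, so $m\equiv bc\pmod k$. Choose $t$ with $tb\equiv1\pmod k$, and let
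\[
\vc z=E+(t^2m-k)F+t\vc w.
\]
Then $\vc z\circ\vc z=4k$ and $\vc z\circ\vc e_1=0$. Since $t^2m\equiv t^2bc\equiv tc\pmod k$, we also have
\[
\vc z-t\vc a=2tk\,\vc e_1+(1-tb)E+(t^2m-k-tc)F\in k\LL_0.
\]
By Lemma \ref{lTwo}, $R_{\vc z}R_{\vc a}\in\OL$, and $R_{\vc z}R_{\vc a}\vc n=R_{\vc z}\vc e_1=\vc e_1$.
\end{proof}

\begin{theorem}\label{tCluster}
For every $N\geq2$, the stabilizer of $\K$ in $\OL$ is transitive on $\E_1^*$, and $\A_\rho$ has Property (d).
\end{theorem}

\begin{proof}
Let $\vc n\in\E_1^*$, and choose $g\in\OL$ with $g\vc e_1=\vc n$. Since $\vc e_1\in\E_1^*$, Lemma \ref{lFaces}(4) shows that $g$ preserves $\K$ and $\E_1^*$. So $g\vc e_1,\dots,g\vc e_\rho$ is a cluster in $\A_\rho$ that contains $\vc n$.
\end{proof}

This completes the proof of Properties (a) through (e).

\begin{remark}
For $N=7$, take $\vc n=(2,2,2,2,2,2,2,-2,-3)$. Up to order, this is the vector that led to the extra generator in \cite{Bar22}. Here $k=3$, $b=c=5$ and $m=19$. The choice $t=-1$ gives
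\[
\vc a=(1,2,2,2,2,2,2,-2,-3),\qquad\vc z=(20,4,19,-2,-2,-2,-2,2,3).
\]
Both have norm $12$, and $\vc z+\vc a=3(7,2,7,0,\dots,0)$.
\end{remark}

\section{The groups $\Gamma_\rho$ for $\rho\leq10$}\label{sGroups}

In this section $2\leq N\leq8$, and we do not use Section \ref{sCluster}.

\subsection{The generators}
Let $E=\vc e_1+\vc e_2$ and $\vc u=\vc e_1+\vc e_2+\vc e_3-\vc e_\rho$. For $N\leq6$, the group $\Gamma_\rho$ is generated by $R_{\vc u}$ and the permutations of the coordinates. For $N=7$ and $8$, consider the following vectors of norm zero:
\begin{alignat*}{3}
N&=7:\quad&P&=(1,1,1,1,1,1,0,-1,-1),\quad&Q&=(2,1,1,1,1,1,2,-1,-2);\\
N&=8:\quad&P&=(1,1,1,1,1,1,0,0,-1,-1),\quad&Q&=(3,1,1,1,1,1,2,2,-1,-3).
\end{alignat*}
In these two cases $\Gamma_\rho$ has the further generators $\phi_E$ and $\phi_Q$, where
\[
\phi_Y(\vc x)=\frac{2\bigl((P\circ\vc x)Y+(Y\circ\vc x)P\bigr)}{P\circ Y}-\vc x
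\]
is the isometry that is $1$ on the span of $P$ and $Y$, and $-1$ on its orthogonal complement. For $N=8$ there is one more generator, the reflection in
\[
\vc r=(1,1,1,1,1,1,1,-1,-1,-1).
\]
These are the groups of \cite{Bar22}, with the coordinates listed in the order $\rho,\rho-1,1,\dots,\rho-2$. Our $P$ and $Q$ are called $P_1$ and $P_2$ there. (For $N=7$, the arXiv version prints $P_1$ with one entry $1$ missing.)

\begin{lemma}\label{lGroup}
The group $\Gamma_\rho$ lies in $\OL$ and permutes $\E_1^*$. If $N=7$ or $8$, then $\vc n\circ P<0$ for all $\vc n\in\E_1$.
\end{lemma}

\begin{proof}
The vectors $\vc u$ and $\vc r$ lie in $\LL_0$ and have norm $4$, so their reflections are integral by (\ref{eEven}). The permutations and $R_{\vc u}$ send $\vc e_1$ to some $\vc e_i$, so Lemma \ref{lFaces}(4) applies to them.

Let $N=7$ or $8$. We have $P\circ E=-4$, and $P\circ Q=-4$ when $N=7$, so these maps $\phi_Y$ are integral by (\ref{eEven}). When $N=8$, we have $P\circ Q=-8$ and
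\[
\phi_Q(\vc x)=-\tfrac12\bigl((P\cdot\vc x)Q+(Q\cdot\vc x)P\bigr)+s(\vc x)(Q+2P)-\vc x,
\]
which is integral because $P\equiv Q\pmod2$.

For $\vc n\in\E_1$, let $s=s(\vc n)$ and $\vc y=4\vc n-sP$. From (\ref{eNorm}), $P\cdot P=8$ and $s(P)=4$, we get
\[
\vc y\cdot\vc y=8-4s\,(\vc n\circ P).
\]
Eight entries of $\vc y$ are odd, so $\vc y\cdot\vc y\geq8$. Since $\vc y\equiv\pm P\pmod4$, equality would force $\vc y=\pm P$ and make $\vc n$ a multiple of $P$, which has norm zero. Hence $\vc n\circ P<0$.

Thus $\E_1$ is the set of lattice vectors of norm one with $\vc n\circ P<0$. The maps $\phi_E$, $\phi_Q$ and $R_{\vc r}$ fix $P$, so they preserve $\HH$, $\E_1$ and $\K$.
\end{proof}

\subsection{The weights}
For $0\leq j\leq N-1$, let
\[
\omega_j=N(\vc e_1+\dots+\vc e_{j+3})-jD,
\]
so that $\omega_{N-1}=D$. The product $\omega_j\circ\vc e_i$ is $-N$ for $i\leq j+3$, and $-3N$ otherwise. It follows that $\omega_j\circ\vc u=0$ for $j\leq N-2$, and that
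\begin{equation}\label{eGram}
\omega_i\circ\omega_j=N\bigl(2i(N-j)-3N\bigr)\qquad\text{for }i\leq j.
\end{equation}
Since $N\leq8$, this is $\leq 0$ whenever $i<j$. The weights of positive norm, which we call \emph{exceptional}, are $\omega_3$ and $\omega_4$ for $N=7$, and $\omega_3$, $\omega_4=4\vc r$ and $\omega_5$ for $N=8$. There are none for $N\leq6$.

Call $\vc n$ \emph{reduced} if $n_1\geq\dots\geq n_\rho$, $\vc n\circ\vc u\leq0$, and $\vc n\circ\omega_j\leq0$ for every exceptional $\omega_j$.

\begin{lemma}\label{lReduced}
The only reduced element of $\E_1^*$ is $\vc e_1$.
\end{lemma}

\begin{proof}
For any $\vc n$,
\begin{equation}\label{eExpand}
\vc n=(n_1-n_2)\vc e_1+(n_2-n_3)E+\sum_{j=0}^{N-2}\frac{n_{j+3}-n_{j+4}}{N}\,\omega_j-\frac{\vc n\circ\vc u}{2N}\,\omega_{N-1},
\end{equation}
since the two sides have the same consecutive differences and the same product with $\vc u$. Suppose $\vc n\in\E_1^*$ is reduced and $\vc n\neq\vc e_1$. All the coefficients in (\ref{eExpand}) are then nonnegative.

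The vector $E$ and the nonexceptional weights have nonpositive product with each of $\vc e_1,E,\omega_0,\dots,\omega_{N-1}$, and hence with $\vc n$. The exceptional weights have nonpositive product with $\vc n$ by hypothesis, and $\vc e_1$ does by Lemma \ref{lFaces}(3). Pairing (\ref{eExpand}) with $\vc n$ gives $1\leq0$, a contradiction.
\end{proof}

\begin{theorem}\label{tGroups}
For $4\leq\rho\leq10$, we have $\E_1^*=\Gamma_\rho\vc e_\rho$, and so
\[
\K_\rho=\bigcap_{\gamma\in\Gamma_\rho}H^-_{\gamma\vc e_\rho}.
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lFaces}(2), \ref{lGroup} and \ref{lReduced}, it is enough to find a reduced vector in each $\Gamma_\rho$-orbit in $\E_1^*$. Note that
\begin{equation}\label{eDrop}
s(R_{\vc u}\vc n)=s(\vc n)-\vc n\circ\vc u,\qquad s(R_{\vc r}\vc n)=s(\vc n)-2\,\vc n\circ\vc r.
\end{equation}
For $N\leq6$, we choose $\vc n$ in the orbit with $s(\vc n)$ least and sort its coordinates. It is reduced by (\ref{eDrop}).

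For $N=7$ or $8$, let $\omega=\omega_{N-3}$ and $\omega'=\omega_3$. Then $\omega+\omega'=NP$, $P\circ\omega=Q\circ\omega=0$ and $E\circ\omega=-2N$. Consequently
\[
\phi_Q(\omega)=-\omega\qquad\text{and}\qquad\phi_E(\omega)=\omega'.
\]
Let $c$ be the least value on the orbit of the positive integer $-\vc n\circ P$. The maps $\phi_Q$ and $\phi_E$ fix $P$, and they change $\tau=\vc n\circ\omega$ into $-\tau$ and $-Nc-\tau$ when $\vc n\circ P=-c$. Using these two reflections of the line, we can move $\tau$ into $[-Nc/2,0]$. So the orbit contains vectors with
\[
\vc n\circ P=-c,\qquad\vc n\circ\omega\leq0,\qquad\vc n\circ\omega'\leq0.
\]
Among them, choose $\vc n$ with $s(\vc n)$ least.

Permutations within the blocks $\{1,\dots,6\}$, $\{7,\dots,N\}$ and $\{N+1,N+2\}$ fix $\omega$, $\omega'$ and $P$, so we may sort each block in decreasing order. If $n_6<n_7$ or $n_N<n_{N+1}$, then exchanging those two entries would increase $\vc n\circ P$, contrary to the choice of $c$. Hence $n_1\geq\dots\geq n_\rho$.

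Finally, $\vc u$ is orthogonal to $\omega$ and $\omega'$, and by (\ref{eGram}) so is $\vc r$ when $N=8$. Their reflections therefore preserve the three displayed conditions. By (\ref{eDrop}) and the choice of $\vc n$, we get $\vc n\circ\vc u\leq0$, and $\vc n\circ\vc r\leq0$ when $N=8$. So $\vc n$ is reduced.
\end{proof}

\end{document}
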